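\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corollary}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rad}{\mathrm{Rad}}

\title{$U$-processes of Gaussian sequences:\\ arbitrary Hermite rank and Donsker classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(X_i)_{i\ge1}$ be a stationary standard Gaussian sequence whose covariances $\rho(j)$ tend to zero, and let $\{U_n(h),\,h\in\HH\}$ be the $U$-process indexed by a class $\HH$ of kernels of order $k$. When $\HH$ is a bounded class of VC type, we prove uniform central and non-central limit theorems for every $k$ and every Hermite rank $m$. This covers the kernels $\one_{\{G\le r\}}$ with $G$ merely measurable. When $\rho(j)=j^{-D}L(j)$, it covers every $D\in(0,1)$, including $D=1/m$. The theorems of L\'evy-Leduc, Boistard, Moulines, Taqqu and Reisen require $k=2$, $m\le2$, $D\neq1/m$ and Lipschitz conditions. We then show that the same results hold for every Donsker class with an integrable envelope, provided that $m\le2$ or that the sequence has a spectral density. This proviso cannot be removed: we give counterexamples for all $m\ge3$ and all $D\le1/2$. The proof for Donsker classes uses the solution of the Kadison--Singer problem.
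\end{abstract}

\section{Introduction}

Many robust estimators and test statistics are functionals of a $U$-process. For independent data, the limit theory of such processes is well developed, see Arcones and Gin\'e (1993). For functions of a long-memory Gaussian sequence, the limit depends on the Hermite rank. This was shown for partial sums by Dobrushin and Major (1979), Taqqu (1979) and Breuer and Major (1983), and for the empirical distribution function by Dehling and Taqqu (1989) and Cs\"org\H{o} and Mielniczuk (1996). Arcones (1994) and Buchsteiner (2016) treat empirical processes indexed by functions, under entropy conditions. D\"uker and Zoubouloglou (2024) and D\"uker, Ruiz-Medina and Zoubouloglou (2026) treat sums with values in a Hilbert space. For one function, Nourdin and Nualart (2020) proved the functional Breuer--Major theorem under a moment of order larger than two. Finite variance is now known to suffice, by Mansanarez, Poly and Zheng (2026) in part, and by Milesis and Zheng (2026) and Ben Hariz (2026).

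Less is known for kernels of several variables. Hsing and Wu (2004), L\'evy-Leduc and Taqqu (2014) and Dehling, Rooch and Wendler (2017) study a single kernel. The closest work to ours is L\'evy-Leduc, Boistard, Moulines, Taqqu and Reisen (2011), which treats the kernels $\one_{\{G(x,y)\le r\}}$ uniformly in $r$ under Assumption (A1) below. Their Theorem~1 is a central limit theorem for Hermite rank $m=2$ and $D>1/2$, under five Lipschitz-type conditions. Their Theorem~2 covers $m\in\{1,2\}$ and $D<1/m$, under three such conditions.

We consider, for a class $\HH$ of Borel functions on $\R^k$, the process
\[
U_n(h)=\frac{(n-k)!}{n!}\sum_{\substack{1\le i_1,\dots,i_k\le n\\ \text{distinct}}}h(X_{i_1},\dots,X_{i_k}),\qquad h\in\HH,
\]
under one of the following assumptions.
\begin{itemize}
\item[(A0)] $(X_i)_{i\ge1}$ is a centered stationary Gaussian sequence with covariances $\rho(j)$, $\rho(0)=1$, and $\rho(j)\to0$ as $j\to\infty$.
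\item[(A1)] In addition, $\rho(j)=j^{-D}L(j)$ for $j\ge1$, where $0<D<1$ and $L$ is slowly varying and eventually positive.
\end{itemize}

Our first contribution is that the two theorems just quoted need none of their regularity conditions. They extend to every $k$, $m$ and $D$, and to all bounded classes of VC type. It is then natural to ask whether any class which is Donsker for independent data will do. Under (A1), we show that this is true for all sequences exactly when $m\le2$ or $D>1/2$. It is also true for all $m$, under (A0) alone, if the sequence has a spectral density. To our knowledge, the results on Donsker classes are new even for $k=1$.

We do not use the Hoeffding decomposition. Following Hoeffding (1963), we write $U_n$ as an average of sums over disjoint $k$-tuples. We split these tuples into weakly correlated families, as Milesis and Zheng (2026) do for $k=1$. Within a family we use a moment bound of the type found in Taqqu (1977), Soulier (2001) and Bardet and Surgailis (2013). For Donsker classes, we refine the families by the theorem of Marcus, Spielman and Srivastava (2015) until each contains a white noise component. The sum then splits into a conditionally independent part, which we compare with an i.i.d.\ sample, and a part smoothed by the Ornstein--Uhlenbeck semigroup. Mansanarez, Poly and Zheng (2026) use a similar splitting for one function, by conditioning on the past.

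Section~\ref{s:main} states the theorems. Section~\ref{s:quant} deals with quantiles and Section~\ref{s:appli} gives two applications. The theorems are proved in Section~\ref{s:proofs}.

\section{Main results}\label{s:main}

Let $\gamma_d$ be the standard Gaussian measure on $\R^d$ and $\gamma=\gamma_k$. We write $\|\cdot\|_q$ for $L^q$ norms, taken with respect to the standard Gaussian measure in the case of functions. Let $H_p$ be the monic Hermite polynomials. For $\bp=(p_1,\dots,p_k)\in\{0,1,\dots\}^k$, put $|\bp|=\sum p_a$, $\bp!=\prod p_a!$, $H_\bp(x)=\prod H_{p_a}(x_a)$ and
\[
\alpha_\bp(h)=\int hH_\bp\,d\gamma,\qquad U(h)=\int h\,d\gamma .
\]
The unit vectors are $\be_1,\dots,\be_k$. A function $g$ has \emph{rank at least $\mu$} if $\alpha_\bp(g)=0$ for all $|\bp|<\mu$. The \emph{Hermite rank} of $\HH$ is the least $|\bp|\ge1$ such that $\alpha_\bp(h)\neq0$ for some $h\in\HH$.

For $\bt\in[0,1]^k$, define $U_n(\bt,h)$ like $U_n(h)$, keeping only the terms with $i_a\le nt_a$ for all $a$. Fix an integer $m\ge1$ and set
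\[
\Pi h=\sum_{|\bp|<m}\frac{\alpha_\bp(h)}{\bp!}H_\bp,\qquad R_n(\bt,h)=U_n(\bt,h-\Pi h).
\]
If $m$ is the Hermite rank of $\HH$, then $\Pi h=U(h)$ and $R_n(\one,h)=U_n(h)-U(h)$, where $\one=(1,\dots,1)$. This is the main case, but $m$ is arbitrary in what follows. We also need
\[
v_n(p)=\frac1n\sum_{|j|<n}|\rho(j)|^p,\qquad v_n=v_n(m),\qquad M_{n,p}(t)=\frac1n\sum_{i\le nt}H_p(X_i),
\]
\[
Q_n(\bt,h)=\sum_{|\bp|=m}\frac{\alpha_\bp(h)}{\bp!}\prod_{a=1}^kM_{n,p_a}(t_a).
\]
Note that $v_n\ge1/n$ and that $v_n\to0$ under (A0).

We assume throughout that every $h\in\HH$ is a pointwise limit of a sequence from a fixed countable subclass. The kernels need not be symmetric. Consider two conditions.
\begin{itemize}
\item[(H1)] $\HH$ is uniformly bounded and of VC type: for some $A,V\ge1$, every probability measure $Q$ on $\R^k$ and every $\eta\in(0,1]$, it is covered by $A\eta^{-V}$ balls of radius $\eta$ in $L^2(Q)$.
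\item[(H2)] $\HH$ is $\gamma$-Donsker, $\sup_h|U(h)|<\infty$, and $F=\sup_h|h|$ satisfies $\sup\E F(X_{i_1},\dots,X_{i_k})<\infty$, the last supremum being over distinct indices.
\end{itemize}
The condition on $F$ is automatic if $\HH$ is uniformly bounded or if $k=1$. Below, $\Rightarrow$ denotes weak convergence to a tight limit in $\ell^\infty([0,1]^k\times\HH)$, as in van der Vaart and Wellner (1996), henceforth [VW].

\begin{theo}\label{t:main}
Assume (A0) and one of the following:
\begin{itemize}
\item[(a)] (H1) holds;
\item[(b)] (H2) holds and $m\le2$;
\item[(c)] (H2) holds and $(X_i)$ has a spectral density.
\end{itemize}
Then $\E\sup_{\bt,h}|R_n(\bt,h)|=O(v_n^{1/2})$. Moreover:

(i) If $\sum_j|\rho(j)|^m<\infty$, then $\sqrt n\,R_n\Rightarrow W$, where
\begin{equation}\label{e:W}
W(\bt,h)=\sum_{a=1}^k\Big(\prod_{b\ne a}t_b\Big)\sum_{p\ge m}\frac{\alpha_{p\be_a}(h)}{p!}\,\sigma_pB_p(t_a),\qquad\sigma_p^2=p!\sum_{j\in\mathbb Z}\rho(j)^p,
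\end{equation}
and the $B_p$ are independent standard Brownian motions.

(ii) If $\sum_j|\rho(j)|^m=\infty$, then $\E\sup_{\bt,h}|R_n(\bt,h)-Q_n(\bt,h)|=o(v_n^{1/2})$.
\end{theo}

To describe the limits under (A1), let $B$ be a standard Brownian motion and let $c_D=\mathrm B((1-D)/2,D)$, with $\mathrm B$ the Beta function. Put $Z_{0,D}(t)=t$. For $1\le p<1/D$, define the Hermite processes by the multiple Wiener--It\^o integrals
\[
Z_{p,D}(t)=\int'_{\R^p}\Big[\int_0^t\prod_{j=1}^p(u-x_j)_+^{-(D+1)/2}\,du\Big]dB(x_1)\cdots dB(x_p).
\]

\begin{theo}\label{t:lrd}
Assume (A1) and one of (a), (b), (c).

(i) If $D<1/m$, then
\[
\frac{n^{mD/2}}{L(n)^{m/2}}R_n(\bt,h)\Rightarrow c_D^{-m/2}\sum_{|\bp|=m}\frac{\alpha_\bp(h)}{\bp!}\prod_{a=1}^kZ_{p_a,D}(t_a).
\]

(ii) If $D=1/m$ and $\sum_j|L(j)|^m/j=\infty$, then
\[
v_n^{-1/2}R_n(\bt,h)\Rightarrow\frac1{\sqrt{m!}}\sum_{a=1}^k\alpha_{m\be_a}(h)B(t_a)\prod_{b\neq a}t_b .
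\]

(iii) In all other cases, $\sqrt n\,R_n\Rightarrow W$.
\end{theo}

\begin{corollary}\label{c:G}
Let $G:\R^k\to\R$ be any Borel function, and let $m$ be the Hermite rank of the class $\{h_r=\one_{\{G\le r\}},\,r\in\R\}$. Then Theorems~\ref{t:main} and~\ref{t:lrd} apply to this class, under (A0) and (A1) respectively. In particular they give the limit of $U_n(h_r)-U(h_r)$, uniformly in $r\in\R$.
\end{corollary}

\begin{proof}
Since $\|h_r-h_s\|_{L^2(Q)}^2=|Q(G\le r)-Q(G\le s)|$, (H1) holds with $V=2$. The rational values of $r$ give the countable subclass.
\end{proof}

For $k=2$, $m\le2$ and $\bt=\one$, these are the limits of L\'evy-Leduc et al.\ (2011). If $D>1/2$, then $\rho$ is square summable, so a spectral density exists. Hence, under (A1), every class satisfying (H2) is covered when $m\le2$ or $D>1/2$. The next theorem shows that this range is exact.

\begin{theo}\label{t:counter}
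Let $0<D\le1/2$. There is a sequence satisfying (A1), with $\rho(j)\sim c\,j^{-D}\log^3j$ for some $c>0$, which has the following property. For all $k\ge1$ and $m\ge3$, there is a countable, uniformly bounded class $\HH$ of symmetric kernels, of Hermite rank $m$ and satisfying (H2), such that
\[
v_n^{-1/2}\sup_{h\in\HH}|U_n(h)-U(h)|\to\infty
\]
in probability along a subsequence. The class even has a finite entropy integral in the supremum norm.
\end{theo}

\begin{remark}
For $k\ge2$, (H2) cannot be replaced by the central limit theorem for the $U$-process of an i.i.d.\ sample. Let $h(x,y)=f(x)\,\mathrm{sgn}(y)$, with $f=(\one_A-\gamma_1(A))/\log j$, where $j\ge3$ and $A$ is a union of $j$ intervals with rational endpoints. This class has Hermite rank $2$. Writing $P_n$ for the empirical measure, $U_n(h)=P_nf\cdot P_n\mathrm{sgn}+O(1/n)$ uniformly. The functions $f$ form a Glivenko--Cantelli class, because all those outside a finite union of VC classes are uniformly small. So $\sqrt n\sup_h|U_n(h)|\to0$ in probability for i.i.d.\ data. However, $\sup_fP_nf\ge1/\log n$ for every sample, and under (A1) $P_n\mathrm{sgn}$ has exact order $n^{-D/2}L(n)^{1/2}$. Thus $\sup_h|U_n(h)|/v_n(2)^{1/2}\to\infty$ in probability.
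\end{remark}

\begin{remark}
In cases (a) and (c), Theorem~\ref{t:main} holds for all $m$ at once. It therefore gives a uniform expansion of $U_n$ to any order, down to a Gaussian term of size $n^{-1/2}$ under (A1). We do not treat unbounded VC classes when $m\ge3$ and there is no spectral density. For $k=1$ and a single function, that case is covered by Milesis and Zheng (2026).
\end{remark}

\section{Asymptotic behavior of empirical quantiles}\label{s:quant}

In the setting of Corollary~\ref{c:G}, write $U_n(r)=U_n(h_r)$ and $U(r)=U(h_r)$, with generalized inverses $U_n^{-1}$ and $U^{-1}$. Under (A1), Theorem~\ref{t:lrd} provides a rate $b_n$ and a process $Y$ such that $b_n(U_n-U)$ converges weakly to $Y$ in $\ell^\infty(\R)$.

\begin{corollary}\label{c:quant}
Assume (A1). Let $u\in(0,1)$, and suppose that $U$ has a positive derivative at $r_0=U^{-1}(u)$. Then $b_n(U_n^{-1}(u)-r_0)$ converges in distribution to $-Y(r_0)/U'(r_0)$.
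\end{corollary}

\begin{proof}
We have $\|h_r-h_{r_0}\|_2\to0$ as $r\to r_0$. In cases (i) and (ii) of Theorem~\ref{t:lrd}, $Y$ depends on $r$ through finitely many $\alpha_\bp(h_r)$. In case (iii), $Y$ is a tight Gaussian process with $\|Y(r)-Y(s)\|_2\le C\|h_r-h_s\|_2$. So $Y$ is almost surely continuous at $r_0$. The delta method for quantiles now applies (van der Vaart, 1998, Lemma~21.3 and Theorem~20.8).
\end{proof}

\section{Applications}\label{s:appli}

\subsection{Shape statistics}

Ranks larger than two occur whenever a statistic is free of location and scale. Beran and Ghosh (1991) observed a related effect for tests of normality with estimated parameters.

\begin{prop}
Let $k\ge2$, and let $h$ be bounded and symmetric, with $h(sx+b\one)=h(x)$ for all $s>0$ and $b\in\R$. Then $h-U(h)$ has rank at least $3$. If also $h(-x)=h(x)$, it has rank at least $4$. Under (A1), the $U$-process indexed by a class of such kernels satisfying (H1) is thus asymptotically Gaussian at rate $\sqrt n$ for $D>1/3$, and for $D>1/4$ if the kernels are even.
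\end{prop}

\begin{proof}
The integral of $h$ under $\mathcal N(b\one,s^2I)$ does not depend on $(s,b)$. Differentiate at $(1,0)$ once in $b$, once in $s$, and twice in $b$. This gives $\alpha_{\be_1}=0$, $\alpha_{2\be_1}=0$ and $\alpha_{2\be_1}+(k-1)\alpha_{\be_1+\be_2}=0$. If $h$ is even, all coefficients with $|\bp|$ odd vanish. Apply Theorem~\ref{t:main}(i).
\end{proof}

For example, the symmetry test of Randles, Fligner, Policello and Wolfe (1980) is based on $h=\one_{\{\mathrm{mean}\le\mathrm{median}\}}$ with $k=3$. Let $\xi\sim\gamma$ and $y_a=\xi_a-\bar\xi$. Conditioning on $y$ gives $\alpha_{3\be_1}(h)=\E[h(\xi)y_1y_2y_3]<0$. So the rank is exactly $3$, and the transition in Theorem~\ref{t:lrd} occurs at $D=1/3$.

\subsection{Two-sample statistics}

For $k=2$, the change-point process is
\[
\sum_{i\le nt<j\le n}h(X_i,X_j)=n(n-1)\big[U_n((t,1),h)-U_n((t,t),h)\big].
\]
Dehling, Rooch and Wendler (2017) find its limit for $D<1/m$ under the condition $\sum_\bp|\alpha_\bp(h)|/\sqrt{\bp!}<\infty$, which they suspect to be too strong, or under a bounded variation condition. Theorem~\ref{t:lrd} gives the limit for every bounded $h$ and every $D$. If $m\le2$ or a spectral density exists, it suffices that $h\in L^2(\gamma)$ and $\sup_{i\ne j}\E|h(X_i,X_j)|<\infty$.

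\section{Proofs of Theorems \ref{t:main}, \ref{t:lrd} and \ref{t:counter}}\label{s:proofs}

Constants $C$ may change from line to line. They never depend on $n$, $N$, $\delta$ or the arrays defined below. We use hypercontractivity: in the $p$th Wiener chaos, $\|\cdot\|_q\le(q-1)^{p/2}\|\cdot\|_2$ for $q\ge2$. Under (H1) or (H2), $\HH$ is totally bounded in $L^2(\gamma)$, so its pointwise convergent sequences also converge in $L^2(\gamma)$. We may therefore argue as if $\HH$ were countable.

\subsection{Lemmas used in the proof of Theorem \ref{t:main}}

We start with the Kibble--Slepian formula (Slepian, 1972). Let $\kappa=(\kappa_{ab})_{1\le a<b\le d}$ range over loopless multigraphs on $\{1,\dots,d\}$. Write $|\kappa|$ for the number of edges, $\deg\kappa$ for the vector of degrees, $\kappa!=\prod\kappa_{ab}!$ and $c^\kappa=\prod c_{ab}^{\kappa_{ab}}$.

\begin{lemma}\label{l:KS}
Let $w$ be the density with respect to $\gamma_d$ of a centered Gaussian vector with unit variances and correlations $|c_{ab}|\le1/(2d)$. Then, in $L^2(\gamma_d)$,
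\[
w=\sum_\kappa\frac{c^\kappa}{\kappa!}H_{\deg\kappa},\qquad\frac{\|H_{\deg\kappa}\|_2}{\kappa!}\le d^{|\kappa|},\qquad\|w\|_2\le2^{d^2}.
\]
\end{lemma}

\begin{proof}
By the multinomial theorem, $(\deg_a\kappa)!\le d^{\deg_a\kappa}\prod_{b\ne a}\kappa_{ab}!$. Multiplying over $a$ gives the middle inequality. So the series converges absolutely and has norm at most $\sum_\kappa2^{-|\kappa|}\le2^{d^2}$. Its integral against $e^{i\langle u,x\rangle}\gamma_d(dx)$ is $\exp(-|u|^2/2-\sum_{a<b}c_{ab}u_au_b)$, which identifies it.
\end{proof}

An \emph{array} is a family $Z_1,\dots,Z_N$ of jointly Gaussian vectors in $\R^k$ with standard normal coordinates, together with $k$ linear orders on $\{1,\dots,N\}$. An \emph{orthant} is an intersection of $k$ initial segments, one for each order. Put
\[
S^*(g)=\max_{O\text{ orthant}}\Big|\sum_{l\in O}g(Z_l)\Big|.
\]
For $l\ne l'$, let $r_{ll'}=\max_{a,b}|\E Z_{l,a}Z_{l',b}|$. Let $r_{ll}=\max_{a\ne b}|\E Z_{l,a}Z_{l,b}|$, with $r_{ll}=0$ if $k=1$. The array is \emph{$\eps$-sparse} if
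\[
\sum_lr_{ll}^m\le\eps^m\qquad\text{and}\qquad\max_l\sum_{l'\ne l}r_{ll'}^m\le\eps^m .
\]
This property passes to subarrays.

\begin{lemma}\label{l:mom}
Let $q\ge4$ be even and $1\le\mu\le m$. For an $\eps$-sparse array with $\eps\le1/(2qk)$, and for $g\in L^{2q}(\gamma)$ of rank at least $\mu$,
\[
\|S^*(g)\|_q\le C\big(N^{1-\mu/(2m)}\|g\|_4+N^{1/3}\|g\|_{2q}\big),\qquad C=C(k,q).
\]
\end{lemma}

\begin{proof}
Denote the bracket by $\psi(N)$. We first bound $\E(\sum_lg(Z_l))^q$. After grouping equal indices, it is a sum of boundedly many terms
\[
T=\sum_{l_1,\dots,l_s\text{ distinct}}\E\prod_{j=1}^sg(Z_{l_j})^{n_j},\qquad n_1+\dots+n_s=q .
\]
Let $\Psi=g^{n_1}\otimes\dots\otimes g^{n_s}$, and let $u$ be the number of $j$ with $n_j=1$. Lemma~\ref{l:KS} with $d=sk$ gives
\[
T=\sum_\kappa\frac{\langle\Psi,H_{\deg\kappa}\rangle}{\kappa!}\sum_{l_1,\dots,l_s\text{ distinct}}c^\kappa ,
\]
where $c$ lists the correlations of $(Z_{l_1},\dots,Z_{l_s})$. The $d$ vertices form $s$ groups of size $k$. By the rank assumption, $\kappa$ contributes only if each group with $n_j=1$ has total degree at least $\mu$.

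Fix such a $\kappa$. Let $e_{jj'}$ count its edges between groups $j$ and $j'$, and $e_{jj}$ those inside group $j$. Then
\[
|c^\kappa|\le\eps^{|\kappa|}\prod_{j\le j'}(r_{l_jl_{j'}}/\eps)^{e_{jj'}} .
\]
Sum over $l_1$, then $l_2$, and so on. At step $j$, there remain $d_j^+=\sum_{j'\ge j}e_{jj'}$ factors depending on $l_j$. Each has $\ell^m$ norm at most $1$ as a function of $l_j$. By H\"older's inequality, this step costs at most $N^{1-(d_j^+\wedge m)/m}$. Summing in the reverse order gives the same bound with $d_j^-=\sum_{j'\le j}e_{jj'}$. Now $d_j^++d_j^-$ is the total degree of group $j$, so $d_j^+\wedge m+d_j^-\wedge m\ge\mu$ when $n_j=1$. The geometric mean of the two bounds is
\[
\sum_{l_1,\dots,l_s\text{ distinct}}|c^\kappa|\le\eps^{|\kappa|}N^{s-u\mu/(2m)} .
\]
Since $d\eps\le1/2$ and $\|\Psi\|_2=\prod_j\|g\|_{2n_j}^{n_j}$, we obtain
\[
|T|\le C\big(N^{1-\mu/(2m)}\|g\|_2\big)^u\prod_{j:\,n_j\ge2}N\|g\|_{2n_j}^{n_j}.
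\]
A factor with $n_j=2$ equals $(N^{1/2}\|g\|_4)^2$. A factor with $n_j\ge3$ is at most $(N^{1/3}\|g\|_{2q})^{n_j}$. Hence $|T|\le C\psi(N)^q$. The same argument gives $\|\sum_{l\in I}g(Z_l)\|_q\le C\psi(|I|)$ for every subset $I$.

Suppose that this last bound holds, for every $I$, with a maximum over initial segments in the first $a-1$ orders. An initial segment of $I$ in the $a$th order is a disjoint union of dyadic blocks, at most one of each length. There are at most $|I|2^{-j}$ blocks of length $2^j$. So the bound extends to $a$ orders, with right-hand side
\begin{equation}\label{e:dyadic}
C\sum_{2^j\le|I|}(|I|2^{-j})^{1/q}\psi(2^j)\le C\psi(|I|)\sum_{2^j\le|I|}(2^j/|I|)^{1/3-1/q}\le C\psi(|I|).
\end{equation}
Induction on $a$ concludes the proof.
\end{proof}

Let $\HH_\delta=\{h-h':h,h'\in\HH,\ \|h-h'\|_2\le\delta\}$ and $\GG_\delta=\{g-\Pi g:g\in\HH_\delta\}$. The operator $\Pi$ is bounded on $L^q(\gamma)$ for $2\le q<\infty$.

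\begin{lemma}\label{l:VC}
Under (H1), there is $\eps>0$ such that, for every $\eps$-sparse array and every $\delta\in(0,1]$,
\[
\E\sup_{g\in\GG_\delta}S^*(g)\le C\big(\delta^{1/4}\sqrt N+N^{5/12}\big).
\]
\end{lemma}

\begin{proof}
Take an even $q\ge192V$ and $\eps=1/(2qk)$. We may assume that $N$ is large and that $\delta=2^{-j_0}$. For $j>j_0$, let $\pi_j$ map $\HH_\delta$ to a $2^{-j}$-net of itself in $L^2(\gamma)$, of size at most $C2^{2Vj}$. Put $\pi_j=0$ for $j\le j_0$. Define $J$ by $N^4\le2^J<2N^4$.

At level $j$, there are at most $C2^{4Vj}$ links $\pi_jg-\pi_{j-1}g$. They are uniformly bounded and have $L^2$ norm at most $3\cdot2^{-j}$. So their $L^4$ norm is at most $C2^{-j/2}$. Lemma~\ref{l:mom} with $\mu=m$ gives
\[
\E\sup_{g\in\HH_\delta}S^*(\pi_Jg-\Pi\pi_Jg)\le C\sum_{j_0<j\le J}2^{j/48}\big(2^{-j/2}\sqrt N+N^{1/3}\big)\le C\big(\delta^{1/4}\sqrt N+N^{5/12}\big).
\]

It remains to treat $\mathcal D=\{g-\pi_Jg:g\in\HH_\delta\}$. This class is bounded and of VC type with exponent $4V$, and $\|f\|_2\le N^{-4}$ for $f\in\mathcal D$. Thus $\E\sup_f\sum_l|\Pi f(Z_l)|\le CN^{-3}$, and it suffices to show that
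\begin{equation}\label{e:res}
\E\sup_{f\in\mathcal D}\sum_l|f(Z_l)|\le C .
\end{equation}
Let $\Lambda\subset(\R^k)^q$ be the set of $(x_1,\dots,x_q)$ for which some $f\in\mathcal D$ satisfies $|f(x_i)|>1/N$ for all $i$. We bound $\gamma_{kq}(\Lambda)$ by the double sampling method of Vapnik and Chervonenkis.

Let $\xi_1,\dots,\xi_{N^4}$ be i.i.d.\ with law $\gamma$. Call a set $S$ of $q$ indices \emph{exposed} if some $f\in\mathcal D$ has $|f(\xi_i)|>1/N$ for $i\in S$ and $|f(\xi_i)|\le1/(2N)$ for $i\notin S$. Every $f\in\mathcal D$ satisfies $\gamma(|f|>1/(2N))\le4N^{-6}$. Conditioning on $(\xi_i)_{i\in S}$ therefore shows that $S$ is exposed with probability at least $\gamma_{kq}(\Lambda)/2$. Functions exposing different sets are more than $1/(2N^3)$ apart in the empirical $L^2$ metric. So there are never more than $CN^{12V}$ exposed sets, and
\[
\gamma_{kq}(\Lambda)\le CN^{12V}\Big/\binom{N^4}{q}\le CN^{12V-4q}.
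\]
By Lemma~\ref{l:KS} and the Cauchy--Schwarz inequality, the probability that $(Z_{l_1},\dots,Z_{l_q})\in\Lambda$ for some distinct indices is at most $N^q\cdot CN^{6V-2q}\le C/N$. Outside this event, the supremum in \eqref{e:res} is at most $Cq+1$. On the event, it is at most $CN$. This proves \eqref{e:res}.
\end{proof}

We turn to Donsker classes. Set $\theta=1/(24m)$ and $\eps_0=\theta^2/(12mk^2)$. Call an array \emph{regular} if it is $\eps_0$-sparse and the covariance matrix $\Sigma$ of its $kN$ coordinates satisfies $\Sigma\succeq(1-\theta^2)I$. Let
\[
\Rad_N(\GG)=\E\sup_{g\in\GG}\Big|\sum_{l=1}^N\zeta_lg(\xi_l)\Big|,
\]
where the $\xi_l$ are i.i.d.\ with law $\gamma$ and the $\zeta_l$ are independent random signs.

\begin{lemma}\label{l:comp}
Let $\GG\subset L^2(\gamma)$ be a countable class of functions of rank at least $m$, with envelope $F_\GG$. For every regular array,
\[
\E\sup_{g\in\GG}S^*(g)\le C\Big(\sqrt N\sup_{g\in\GG}\|g\|_2+\Rad_N(\GG)+\|F_\GG\|_{3/2}\Big),\qquad C=C(k,m).
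\]
\end{lemma}

\begin{proof}
We can realize the array as $Z_l=\sqrt{1-\theta^2}\,\xi_l+\theta Y_l$, where $Y$ is independent of $\xi$ and has covariance $I+\theta^{-2}(\Sigma-I)\succeq0$. The array $Y$ is $1/(12mk^2)$-sparse, so Lemma~\ref{l:mom} applies to it for $q\le6m$. Given $Y$, the $Z_l$ are independent. By Mehler's formula, they have densities $K(\cdot,Y_l)$ with respect to $\gamma$, and $\E[g(Z_l)\mid Y]=Tg(Y_l)$, where
\[
K(x,y)=\sum_\bp\frac{\theta^{|\bp|}}{\bp!}H_\bp(x)H_\bp(y),\qquad Tg=\sum_{|\bp|\ge m}\frac{\theta^{|\bp|}\alpha_\bp(g)}{\bp!}H_\bp .
\]

1) \emph{The conditional means.} Write $S^*_Y$ for the maximum formed with $Y$. We have $|\alpha_\bp(g)|\le\sqrt{\bp!}\,\|g\|_2$. Lemma~\ref{l:mom} with $q=4$ and $\mu=m$ gives $\E S_Y^*(H_\bp)\le C\sqrt N\,7^{|\bp|/2}\sqrt{\bp!}$ for $|\bp|\ge m$. Since $\theta\sqrt7<1$,
\[
\E\sup_gS_Y^*(Tg)\le C\sqrt N\sup_g\|g\|_2 .
\]

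2) \emph{The conditionally centered part.} Symmetrize given $Y$. Then apply L\'evy's inequality $k$ times, once for each order, the maximum over the other orders being absorbed in the norm. This gives
\[
\E\sup_{g,O}\Big|\sum_{l\in O}\big(g(Z_l)-Tg(Y_l)\big)\Big|\le2^{k+1}\,\E\sup_g\Big|\sum_l\zeta_lg(Z_l)\Big| .
\]
We bound the right-hand side by Le Cam's Poissonization. For a finite measure $\lambda$, let $\Phi(\lambda)=\E\sup_g|\sum_x\zeta_xg(x)|$, where $x$ runs over a Poisson process of intensity $\lambda$ marked by independent signs. Then $\Phi$ is subadditive, it is nondecreasing by Jensen's inequality, and $\Phi(\lambda)\le\int F_\GG\,d\lambda$.

Put $\bar K=N^{-1}\sum_lK(\cdot,Y_l)$. Given $Y$, a Poisson process of intensity $N\bar K\gamma$ consists of a Poisson(1) number of independent copies of each $Z_l$. Keep only the first copy of each, when there is one. Two applications of Jensen's inequality give
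\[
(1-e^{-1})\,\E\Big[\sup_g\Big|\sum_l\zeta_lg(Z_l)\Big|\;\Big|\;Y\Big]\le\Phi(N\bar K\gamma)\le\Phi(2N\gamma)+N\int F_\GG\,(\bar K-2)_+\,d\gamma .
\]
Since $\Rad_\nu\le\lceil\nu/N\rceil\Rad_N$ for all $\nu$, we have $\Phi(2N\gamma)\le3\Rad_N(\GG)$.

For the last term, take $q=6m$, so that $2q\theta=1/2$. Minkowski's inequality and Lemma~\ref{l:mom} with $\mu=1$ give
\[
\|\bar K-1\|_{L^q(\gamma\otimes\mathbb P)}\le CN^{-1/(2m)}\sum_{\bp\ne0}\frac{\theta^{|\bp|}}{\bp!}\|H_\bp\|_q\|H_\bp\|_{2q}\le CN^{-1/(2m)}\sum_\bp2^{-|\bp|}.
\]
As $(\bar K-2)_+\le|\bar K-1|^{2m}$, H\"older's inequality yields $N\,\E\int F_\GG(\bar K-2)_+\,d\gamma\le C\|F_\GG\|_{3/2}$.
\end{proof}

To produce regular arrays, we use Corollary~1.5 of Marcus, Spielman and Srivastava (2015). It states that if $\sum_lu_lu_l^*=I$ and $\|u_l\|^2\le\beta$, then for every $s\ge1$ the indices can be split into $s$ sets $S$, each with $\|\sum_{l\in S}u_lu_l^*\|\le(s^{-1/2}+\beta^{1/2})^2$. By adding short vectors, the same holds if $\sum_lu_lu_l^*\preceq I$. In terms of Gram matrices, this gives the following.
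\begin{itemize}
\item[(P)] If $0\preceq P\preceq I$ and the diagonal entries of $P$ are at most $\beta$, then the indices can be split into $\lceil1/\beta\rceil$ sets $S$ whose principal submatrices satisfy $\|P_S\|\le4\beta$.
\end{itemize}

\begin{lemma}\label{l:part}
Consider an array with covariance $\Sigma$ and with $r_{ll}\le\eps$ for all $l$. Put $\Theta=1+\sum_lr_{ll}^m+\max_l\sum_{l'\ne l}r_{ll'}^m$.

(i) The array can be split into at most $C\Theta$ subarrays that are $\eps$-sparse.

(ii) Let $\eps=\eps_0$. Suppose that $\Sigma\succeq\Sigma'\succeq0$, where the diagonal entries of $\Sigma'$ are at least $1-\eps_0$ and its rows have squared Euclidean norm at most $\Theta'$. Then the array can be split into at most $C(\Theta+\Theta')$ regular subarrays.

Here $C$ depends only on $k$, $m$ and $\eps$.
\end{lemma}

\begin{proof}
For $l\ne l'$, let $w_{ll'}=(r_{ll'}/\eps)^m$ in case (i). In case (ii), add $(r'_{ll'}/\eps)^2$, where $r'$ is defined from $\Sigma'$. Color the indices with $1+\lfloor\max_l\sum_{l'\ne l}w_{ll'}\rfloor$ colors, so as to minimize the total weight of the pairs of equal color. Then each $l$ has total weight at most $1$ to its own color, since otherwise recoloring $l$ would lower the total. Next, cut each color class greedily into groups with $\sum r_{ll}^m\le\eps^m$. Two consecutive groups of a class have a total above $\eps^m$, so this adds at most $2\eps^{-m}\sum_lr_{ll}^m$ groups. This proves (i).

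For (ii), restrict all matrices to one group. The entries of $\Sigma-\Sigma'\succeq0$ are at most $\eps$ in absolute value. Hence each row of $I-\Sigma'$ has squared norm at most $\eps^2+4(k-1)\eps^2+k\eps^2\le5k\eps^2$. Let $P$ be the positive part of the symmetric matrix $I-\Sigma'$. Then $0\preceq P\preceq I$, and
\[
P_{ii}\le\big[(P^2)_{ii}\big]^{1/2}\le\big[((I-\Sigma')^2)_{ii}\big]^{1/2}\le\sqrt{5k}\,\eps=:\beta .
\]
For each $a\le k$, apply (P) to the principal submatrix of $P$ formed by the $a$th coordinates of the vectors. Take the common refinement of the $k$ partitions. It has at most $\lceil1/\beta\rceil^k$ cells. The norm of a positive semidefinite block matrix is at most the sum of the norms of its diagonal blocks. So on each cell $\|P_S\|\le4k\beta\le\theta^2$, and $\Sigma_S\succeq\Sigma'_S\succeq I-P_S\succeq(1-\theta^2)I$.
\end{proof}

\begin{lemma}\label{l:transfer}
Assume (A0). Let $\GG$ be a countable class with envelope $F_\GG$, and let $\mathcal E=\sup\E F_\GG(X_{i_1},\dots,X_{i_k})$, over distinct indices. Suppose that
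\begin{equation}\label{e:ab}
\E\sup_{g\in\GG}S^*(g)\le a\sqrt N+b
\end{equation}
for all $\eps$-sparse arrays of all sizes $N$. If $m\le2$ or if $(X_i)$ has a spectral density, it suffices to assume \eqref{e:ab} for regular arrays, and we then take $\eps=\eps_0$. Then
\[
\E\sup_{\bt,\,g\in\GG}|U_n(\bt,g)|\le C\big(a\,v_n^{1/2}+(b+\mathcal E)\,v_n\big),
\]
where $C$ depends only on $k$, $m$, $\eps$ and $\rho$.
\end{lemma}

\begin{proof}
Let $N=\lfloor n/k\rfloor$. For a permutation $\sigma$ of $\{1,\dots,n\}$, let $Z_l=(X_{\sigma((l-1)k+a)})_{a\le k}$ for $l\le N$. Let the $a$th order be that of the times $\sigma((l-1)k+a)$. Writing $\E_\sigma$ for the average over $\sigma$, we have
\[
U_n(\bt,g)=\E_\sigma\frac1N\sum_{l\in O_\sigma(\bt)}g(Z_l)
\]
for suitable orthants $O_\sigma(\bt)$. For every $\sigma$ and $l$, $\sum_{l'\ne l}r_{ll'}^m\le knv_n$. Also $\E_\sigma\sum_lr_{ll}^m\le Cnv_n$. Thus $\E_\sigma\Theta\le Cnv_n$, with $\Theta$ computed for the whole array.

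At most $\eps^{-m}\Theta$ indices have $r_{ll}>\eps$, and each contributes at most $\mathcal E$ to the expected sum. By Lemma~\ref{l:part}(i), the other indices split into $\ell\le C\Theta$ sparse subarrays.

If regular subarrays are required, we use Lemma~\ref{l:part}(ii). When $m\le2$, take $\Sigma'=\Sigma$ and $\Theta'=nv_n(2)\le nv_n$. When there is a spectral density $f$, choose $M$ with $\int\min(f,M)\ge1-\eps_0$. Form $\Sigma'$ from the covariances of the spectral density $\min(f,M)$. These are square summable, so $\Theta'\le C\le Cnv_n$.

In all cases $\E_\sigma\ell\le Cnv_n$. By \eqref{e:ab} and the Cauchy--Schwarz inequality, the $\ell$ subarrays contribute at most $a\sqrt{N\ell}+b\ell$. Divide by $N$ and average over $\sigma$.
\end{proof}

\begin{lemma}\label{l:approx}
Under the assumptions of Theorem~\ref{t:main}, let $\eta>0$. There is a map $h\mapsto P_h$ on $\HH$, whose values are finitely many polynomials of rank at least $m$, such that $\|h-\Pi h-P_h\|_2\le\eta$ and
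\[
\limsup_{n\to\infty}v_n^{-1/2}\,\E\sup_{\bt,h}|R_n(\bt,h)-U_n(\bt,P_h)|\le\eta .
\]
\end{lemma}

\begin{proof}
We claim that $\GG_\delta$ satisfies the hypothesis of Lemma~\ref{l:transfer} with $b,\mathcal E<\infty$ and with $a=a(\delta)\to0$ as $\delta\to0$. An envelope of $\GG_\delta$ is $2\sup_h|h|$ plus a polynomial, so $\mathcal E<\infty$.

In case (a), the claim follows from Lemma~\ref{l:VC}, since $N^{5/12}-\delta^{1/4}\sqrt N$ is bounded above in $N$.

In cases (b) and (c), we use two properties of Donsker classes with bounded means [VW, Corollaries 2.3.12 and 2.3.13]. First, $\gamma(F>x)=o(x^{-2})$, so $F\in L^{3/2}(\gamma)$. Second,
\[
\omega(\delta):=\limsup_{N\to\infty}N^{-1/2}\,\E\sup_{g\in\HH_\delta}\Big|\sum_{l\le N}\big(g(\xi_l)-U(g)\big)\Big|\to0\qquad\text{as }\delta\to0 .
\]
By desymmetrization, and because $|\alpha_\bp(g)|\le\sqrt{\bp!}\,\delta$ on $\HH_\delta$, we get $\Rad_N(\GG_\delta)\le(2\omega(\delta)+C\delta)\sqrt N$ for large $N$. The remaining values of $N$ are absorbed in $b$. The claim follows from Lemma~\ref{l:comp}.

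Since $v_n\to0$, Lemma~\ref{l:transfer} gives
\[
\limsup_nv_n^{-1/2}\,\E\sup_{\bt,\,\|h-h'\|_2\le\delta}|R_n(\bt,h)-R_n(\bt,h')|\le Ca(\delta).
\]
As $\HH$ is totally bounded, it remains to prove the lemma for a single $h$. Let $P$ be a polynomial of rank at least $m$, and let $g=h-\Pi h-P$. In case (a), Lemma~\ref{l:mom} with $q=4$ gives \eqref{e:ab} for $\{g\}$ with $a=C\|g\|_8$. In cases (b) and (c), Lemma~\ref{l:comp} gives it with $a=C\|g\|_2$. Polynomials are dense in $L^8(\gamma)$ and in $L^2(\gamma)$, and $\Pi$ is bounded on both spaces. So $P$ can be chosen to make $a$ as small as we wish. Apply Lemma~\ref{l:transfer} once more.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

For $p\ge1$, $q\ge4$ and $I\subset\{1,\dots,n\}$, hypercontractivity gives
\begin{equation}\label{e:incr}
\Big\|\sum_{i\in I}H_p(X_i)\Big\|_q\le C\sqrt{|I|\,nv_n(p)} .
\end{equation}
Hence $v_n(p)^{-1/2}M_{n,p}$ is asymptotically tight in the uniform norm, with continuous limit points. The argument of \eqref{e:dyadic} also gives $\|\sup_t|M_{n,p}(t)|\|_q\le Cv_n(p)^{1/2}$. Only $O(n^{k-1})$ tuples have a repeated index, so
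\begin{equation}\label{e:diag}
\E\sup_\bt\Big|U_n(\bt,H_\bp)-\prod_aM_{n,p_a}(t_a)\Big|=O(1/n)=o(v_n^{1/2}).
\end{equation}
By Jensen's inequality, $v_n(p)\le2v_n(p')^{p/p'}$ for $p\le p'$. Thus, for $\bp\neq0$,
\begin{equation}\label{e:prod}
\E\sup_\bt\Big|\prod_aM_{n,p_a}(t_a)\Big|\le C\prod_{a:\,p_a>0}v_n(p_a)^{1/2}\le Cv_n(|\bp|)^{1/2}.
\end{equation}
Together with Lemma~\ref{l:approx}, this proves that $\E\sup|R_n|=O(v_n^{1/2})$.

\emph{Proof of (ii).} Since $\rho(j)\to0$ and $nv_n\to\infty$, we have $v_n(m+1)=o(v_n)$. By \eqref{e:diag} and \eqref{e:prod},
\[
\E\sup_{\bt,h}|U_n(\bt,P_h)-Q_n(\bt,P_h)|=o(v_n^{1/2}),\qquad\E\sup_{\bt,h}|Q_n(\bt,P_h)-Q_n(\bt,h)|\le C\eta\,v_n^{1/2}.
\]
Combine these bounds with Lemma~\ref{l:approx} and let $\eta\to0$.

\emph{Proof of (i).} Now $v_n(p)=O(1/n)$ for $p\ge m$. For $1\le p<m$, H\"older's inequality applied to the tail of $\sum|\rho(j)|^p$ gives $v_n(p)=o(n^{-p/m})$. So the middle term of \eqref{e:prod} is $o(n^{-1/2})$ whenever $|\bp|\ge m$ and $\bp$ has at least two nonzero entries. Only the multi-indices $p\be_a$ remain.

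By the multivariate Breuer--Major theorem, any finite family $(\sqrt n\,M_{n,p})_{p\ge m}$ converges to $(\sigma_pB_p)$ in finite-dimensional distributions. See Nourdin and Peccati (2012, Theorems 6.2.3 and 7.2.4) and Bai and Taqqu (2013). By \eqref{e:incr}, the convergence holds in the uniform norm. Since $M_{n,0}(t)\to t$ uniformly, we obtain $\sqrt n\,U_n(\bt,P_h)\Rightarrow W(\bt,P_h)$.

By Lemma~\ref{l:approx}, $\sqrt n\,R_n$ is asymptotically within $C\eta$ of this sequence in expected supremum norm, for every $\eta>0$. It is therefore asymptotically tight [VW, Theorem 1.5.6]. Finally, \eqref{e:W} gives $\|W(\bt,h)-W(\bt,P_h)\|_2\le C\eta$. This identifies the finite-dimensional limits as those of $W$.\qed

\subsection{Proof of Theorem \ref{t:lrd}}

Part (iii) is Theorem~\ref{t:main}(i). In the other two cases, Theorem~\ref{t:main}(ii) lets us replace $R_n$ by $Q_n$. The coefficients $\alpha_\bp(h)$ are bounded on $\HH$, so $Q_n$ is a continuous function of $(M_{n,p})_{p\le m}$ for the uniform norms. Karamata's theorem gives $v_n(p)\asymp n^{-pD}L(n)^p$ when $pD<1$.

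If $mD<1$, the processes $n^{pD/2}L(n)^{-p/2}M_{n,p}$, $1\le p\le m$, converge jointly to $c_D^{-p/2}Z_{p,D}$. This is the theorem of Dobrushin and Major (1979) and Taqqu (1979), in the joint form of Bai and Taqqu (2013). It proves (i).

In case (ii), $nv_n\sim2\sum_{j\le n}L(j)^m/j$ is slowly varying, and $L(n)^m=o(nv_n)$ (Bingham, Goldie and Teugels, 1987, Proposition 1.5.9a). By \eqref{e:prod}, the terms of $Q_n$ with at least two nonzero $p_a$ are of order $n^{-1/2}L(n)^{m/2}=o(v_n^{1/2})$. Theorem~1$'$ of Breuer and Major (1983) and \eqref{e:incr} show that $v_n^{-1/2}M_{n,m}$ converges weakly to $\sqrt{m!}\,B$. This proves (ii).\qed

\subsection{Proof of Theorem \ref{t:counter}}

We build a spectral measure with such a thin support that, for infinitely many $n$, the sample lies very close to a subspace of small dimension. Random constructions of singular measures with prescribed Fourier decay go back to Salem (1951).

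1) \emph{The spectral measure.} Write $\hat f(j)=\int e^{ij\lambda}f(\lambda)\,d\lambda$ and $b(j)=(2+|j|)^{-D}\log^3(2+|j|)$. Call $f\ge0$ \emph{admissible} if it is even, compactly supported, smooth away from $0$, and equal to $|\lambda|^{D-1}\log^3(1/|\lambda|)$ near $0$. Then $\hat f(j)/b(j)\to2\Gamma(D)\cos(\pi D/2)>0$ (Zygmund, 1959, Chapter~V, Section~2). Put $N=N(n)=\lceil n^{2D}/\log^4n\rceil$.

We claim that, for every admissible $f$, there are admissible functions $f^{(n)}$, for large $n$, with three properties:
\begin{itemize}
\item the support of $f^{(n)}$ lies within distance $1/n$ of that of $f$;
\item it is covered by $6N$ intervals of length $1/n$;
\item $\sup_{j\in\mathbb Z}|\widehat{f^{(n)}}(j)-\hat f(j)|/b(j)\to0$ as $n\to\infty$.
\end{itemize}

Let $\chi$ and $\phi$ be smooth, even and supported in $[-1,1]$. Assume that $0\le\chi\le1$, that $\chi=1$ on $[-1/2,1/2]$, and that $\phi$ is a probability density. Put $\tau=N/n$, which tends to $0$, and $g=f\,(1-\chi(\cdot/\tau))$. Let $\lambda_1,\dots,\lambda_N$ be i.i.d.\ with density $g/\int g$, and let $\nu=(\int g)(2N)^{-1}\sum_l(\delta_{\lambda_l}+\delta_{-\lambda_l})$. By Hoeffding's inequality and a union bound, some realization satisfies
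\[
|\hat\nu(j)-\hat g(j)|\le C\sqrt{\log(2+|j|)/N}\qquad\text{for all }j\in\mathbb Z .
\]
Set $f^{(n)}=f\chi(\cdot/\tau)+\nu*(n\phi(n\,\cdot))$. This function is admissible because $\tau/2>1/n$, and it has the first two properties. Moreover,
\[
\widehat{f^{(n)}}(j)-\hat f(j)=(\hat\nu(j)-\hat g(j))\,\hat\phi(j/n)+\hat g(j)\,(\hat\phi(j/n)-1).
\]
Since $|\hat\phi(x)|\le C/(1+|x|)$, the first term divided by $b(j)$ is at most
\[
CN^{-1/2}n^D\log^{-5/2}n\le C\log^{-1/2}n .
\]
For the second term, $|\hat\phi(x)-1|\le C\min(1,|x|)$ and $|j\hat g(j)|\le\int|g'|\le C\tau^{D-1}\log^3n$. So this term divided by $b(j)$ is at most $CN^{D-1}\log^3n$. Both bounds tend to $0$, which proves the claim.

Start from an admissible $f_0$ and set $f_i=f_{i-1}^{(n_i)}$. Choose $n_i\ge2n_{i-1}$ so large that $\log n_i\ge4^i$ and $|\hat f_i-\hat f_{i-1}|\le2^{-i}b$ on $\mathbb Z$. The measures $f_i\,d\lambda$ have bounded masses and supports. Let $\mu$ be a weak limit point. Each $(\hat f_i-\hat f_{i-1})(j)/b(j)$ tends to $0$ as $j\to\infty$. By dominated convergence, $\hat\mu(j)/b(j)$ has the same positive limit as $\hat f_0(j)/b(j)$.

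Normalize $\mu$ to be a probability measure. Then $\rho=\hat\mu$ is a covariance function of the required form. The support of $\mu$ lies within $\sum_{i'>i}1/n_{i'}\le1/n_i$ of that of $f_i$. So, for every $i$, it is covered by $18N(n_i)$ intervals of length $1/n_i$.

2) \emph{The sample is nearly low-dimensional.} Fix $n=n_i$, and put $s=\lceil\log n\rceil$ and $X=(X_1,\dots,X_n)$. Let $E\subset\R^n$ be spanned by the real and imaginary parts of the vectors $(j^pe^{\mathrm ij\lambda_0})_{j\le n}$, where $0\le p<s$ and $\lambda_0$ is the center of one of the covering intervals. Then $\dim E\le36Ns$. For $\lambda$ in the support of $\mu$, Taylor's formula shows that $(e^{\mathrm ij\lambda})_{j\le n}$ is within Euclidean distance $\sqrt n/s!$ of the complexification of $E$. Integrating with respect to $\mu$ gives
\[
\E\,\mathrm{dist}(X,E)^2\le n/(s!)^2 ,
\]
which is smaller than any power of $1/n$ for large $n$.

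Let $\mathcal N_i$ be an $n^{-3}$-net of the ball of radius $n$ in $E$, with
\[
\log(1+|\mathcal N_i|)\le CN\log^2n\le Cn^{2D}/\log^2n .
\]
For $y\in\mathcal N_i$, put $A_y=\bigcup_{j\le n}[y_j-2n^{-3},y_j+2n^{-3}]$, so that $\gamma_1(A_y)\le4n^{-2}$. With probability tending to one as $i\to\infty$, some $A_y$ contains all of $X_1,\dots,X_n$.

3) \emph{The class.} The polynomials $H_0,\dots,H_m$ are linearly independent on $[-1,1]$. Hence there are bounded functions $\psi_0,\dots,\psi_m$ with $\int\psi_pH_{p'}\,d\gamma_1=\one_{\{p=p'\}}$ for $p,p'\le m$. Put $a_i=n_i^{-D}\log^{1/2}n_i$ and, for $y\in\mathcal N_i$,
\[
f_{i,y}=a_i\Big(\one_{A_y}-\sum_{p<m}\psi_p\int_{A_y}H_p\,d\gamma_1\Big).
\]
Then $f_{i,y}$ has rank at least $m$, and $|f_{i,y}-a_i\one_{A_y}|\le Ca_i/n_i$. Let $\HH$ consist of the kernels $k^{-1}\sum_af(x_a)$, where $f$ is $\psi_m$ or one of the $f_{i,y}$. It has Hermite rank $m$, and $U(h)=0$ on $\HH$.

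In the supremum norm, $\HH$ is covered by $2+\sum_{i:\,Ca_i>\eta}|\mathcal N_i|$ balls of radius $\eta$. Its entropy integral is therefore at most
\[
C+C\sum_ia_i\sqrt{\log(1+|\mathcal N_i|)}\le C+C\sum_i(\log n_i)^{-1/2}<\infty .
\]
So $\HH$ is Donsker [VW, Theorem 2.5.2], and (H2) holds. On the other hand, step 2 shows that $\sup_hU_{n_i}(h)\ge a_i/2$ with probability tending to one. For $m\ge3$ and $D\le1/2$, we have $v_n\le v_n(3)=O(n^{-2D})$. Thus $a_i/v_{n_i}^{1/2}\to\infty$.\qed

\begin{thebibliography}{99}\small
\bibitem{a} Arcones, M. A. (1994). Limit theorems for nonlinear functionals of a stationary Gaussian sequence of vectors. \emph{Ann. Probab.} 22, 2242--2274.
\bibitem{ag} Arcones, M. A. and Gin\'e, E. (1993). Limit theorems for $U$-processes. \emph{Ann. Probab.} 21, 1494--1542.
\bibitem{bt} Bai, S. and Taqqu, M. S. (2013). Multivariate limit theorems in the context of long-range dependence. \emph{J. Time Series Anal.} 34, 717--743.
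\bibitem{bs} Bardet, J.-M. and Surgailis, D. (2013). Moment bounds and central limit theorems for Gaussian subordinated arrays. \emph{J. Multivariate Anal.} 114, 457--473.
\bibitem{bh} Ben Hariz, S. (2026). A functional Breuer--Major theorem under finite variance, with application to the $R/S$ test for long memory. arXiv:2611.26793.
\bibitem{bg} Beran, J. and Ghosh, S. (1991). Slowly decaying correlations, testing normality, nuisance parameters. \emph{J. Amer. Statist. Assoc.} 86, 785--791.
\bibitem{bgt} Bingham, N. H., Goldie, C. M. and Teugels, J. L. (1987). \emph{Regular Variation}. Cambridge Univ. Press.
\bibitem{bm} Breuer, P. and Major, P. (1983). Central limit theorems for non-linear functionals of Gaussian fields. \emph{J. Multivariate Anal.} 13, 425--441.
\bibitem{bu} Buchsteiner, J. (2016). The function-indexed sequential empirical process under long-range dependence. arXiv:1603.06760.
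\bibitem{cm} Cs\"org\H{o}, S. and Mielniczuk, J. (1996). The empirical process of a short-range dependent stationary sequence under Gaussian subordination. \emph{Probab. Theory Related Fields} 104, 15--25.
\bibitem{drw} Dehling, H., Rooch, A. and Wendler, M. (2017). Two-sample $U$-statistic processes for long-range dependent data. \emph{Statistics} 51, 84--104.
\bibitem{dt} Dehling, H. and Taqqu, M. S. (1989). The empirical process of some long-range dependent sequences with an application to $U$-statistics. \emph{Ann. Statist.} 17, 1767--1783.
\bibitem{dm} Dobrushin, R. L. and Major, P. (1979). Non-central limit theorems for non-linear functionals of Gaussian fields. \emph{Z. Wahrsch. Verw. Gebiete} 50, 27--52.
\bibitem{drz} D\"uker, M.-C., Ruiz-Medina, M. D. and Zoubouloglou, P. (2026). A Dobrushin--Major--Taqqu theorem for Hilbert space-valued random variables. arXiv:2611.06011.
\bibitem{dz} D\"uker, M.-C. and Zoubouloglou, P. (2024). Breuer--Major theorems for Hilbert space-valued random variables. arXiv:2405.11452.
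\bibitem{h} Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58, 13--30.
\bibitem{hw} Hsing, T. and Wu, W. B. (2004). On weighted $U$-statistics for stationary processes. \emph{Ann. Probab.} 32, 1600--1631.
\bibitem{l} L\'evy-Leduc, C., Boistard, H., Moulines, E., Taqqu, M. S. and Reisen, V. A. (2011). Asymptotic properties of $U$-processes under long-range dependence. \emph{Ann. Statist.} 39, 1399--1426.
\bibitem{lt} L\'evy-Leduc, C. and Taqqu, M. S. (2014). Hermite ranks and $U$-statistics. \emph{Metrika} 77, 105--136.
\bibitem{mpz} Mansanarez, P., Poly, G. and Zheng, G. (2026). Breuer--Major--Donsker invariance principle. arXiv:2607.11469.
\bibitem{mss} Marcus, A. W., Spielman, D. A. and Srivastava, N. (2015). Interlacing families II: Mixed characteristic polynomials and the Kadison--Singer problem. \emph{Ann. of Math.} 182, 327--350.
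\bibitem{mz} Milesis, D. and Zheng, G. (2026). $L^p$ maximal inequalities for Gaussian subordination with applications to Breuer--Major--Donsker principles. arXiv:2610.09404.
\bibitem{nn} Nourdin, I. and Nualart, D. (2020). The functional Breuer--Major theorem. \emph{Probab. Theory Related Fields} 176, 203--218.
\bibitem{np} Nourdin, I. and Peccati, G. (2012). \emph{Normal Approximations with Malliavin Calculus}. Cambridge Univ. Press.
\bibitem{r} Randles, R. H., Fligner, M. A., Policello, G. E. and Wolfe, D. A. (1980). An asymptotically distribution-free test for symmetry versus asymmetry. \emph{J. Amer. Statist. Assoc.} 75, 168--172.
\bibitem{sa} Salem, R. (1951). On singular monotonic functions whose spectrum has a given Hausdorff dimension. \emph{Ark. Mat.} 1, 353--365.
\bibitem{sl} Slepian, D. (1972). On the symmetrized Kronecker power of a matrix and extensions of Mehler's formula for Hermite polynomials. \emph{SIAM J. Math. Anal.} 3, 606--616.
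\bibitem{so} Soulier, P. (2001). Moment bounds and central limit theorem for functions of Gaussian vectors. \emph{Statist. Probab. Lett.} 54, 193--203.
\bibitem{t77} Taqqu, M. S. (1977). Law of the iterated logarithm for sums of non-linear functions of Gaussian variables that exhibit a long range dependence. \emph{Z. Wahrsch. Verw. Gebiete} 40, 203--238.
\bibitem{t79} Taqqu, M. S. (1979). Convergence of integrated processes of arbitrary Hermite rank. \emph{Z. Wahrsch. Verw. Gebiete} 50, 53--83.
\bibitem{v} van der Vaart, A. W. (1998). \emph{Asymptotic Statistics}. Cambridge Univ. Press.
\bibitem{vw} van der Vaart, A. W. and Wellner, J. A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer.
\bibitem{z} Zygmund, A. (1959). \emph{Trigonometric Series}, Vol. I, 2nd ed. Cambridge Univ. Press.
\end{thebibliography}

\end{document}
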